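\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{introthm}{Theorem}
\newtheorem{introlem}{Lemma}
\newtheorem{introcor}{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\CC{{\mathbb C}}
\def\RR{{\mathbb R}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\mm{{\mathfrak m}}
\def\id{{\rm id}}
\def\Fitt{{\rm Fitt}}
\def\End{{\rm End}}
\def\gr{{\rm gr}}
\newcommand{\ftimes}{\mathbin{\widehat{\otimes}}}
\newcommand{\atimes}{\mathbin{\widetilde{\otimes}}}

\title[Unique factorization for germs and local algebras]{Unique factorization \\ for analytic germs and local algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

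\begin{abstract}
We show that every germ of a complex analytic space, possibly reducible and nonreduced, is a product of indecomposable germs in only one way. This solves a problem left open by Hauser and M\"uller in 1990. The main step is that every direct factor of the completion of a germ is again the completion of a germ. Both results hold over any perfect complete valued field. Moreover, we prove a Krull--Schmidt theorem for tensor products of complete local algebras, not necessarily commutative, in every characteristic.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a germ of a complex analytic space. We call $X$ \emph{indecomposable} if it is not the reduced point and if, whenever
$$
X \cong Y \times Z,
$$
one of $Y$ and $Z$ is the reduced point. The embedding dimension is additive in products, so every germ is a finite product of indecomposable ones. The \emph{unique factorization problem} asks whether the factors are determined by $X$.

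Ephraim~\cite{Eph} proved this for reduced and irreducible germs, and Horst~\cite{Horst} for germs of dimension zero. Hauser and M\"uller~\cite{HM} then showed that cancellation holds for all germs: $X \times Z \cong Y \times Z$ implies $X \cong Y$. They also proved unique factorization for \emph{formal} germs and for \emph{algebraic} germs, i.e.\ those defined by algebraic power series. The case of germs defined by arbitrary convergent power series was left open.

We settle this case. It costs little to replace $\CC$ by a perfect complete valued field $k$, for example $\RR$, $\QQ_p$, or an algebraically closed complete field of positive characteristic. An \emph{analytic algebra} is a nonzero quotient of a ring $k\{x_1,\ldots,x_n\}$ of convergent power series. Products of germs correspond to analytic tensor products $\atimes$. Our first result is the following.

\begin{introthm}
\label{thm:UF}
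Let $k$ be a perfect complete valued field. Every analytic $k$-algebra is an analytic tensor product of indecomposable ones, and the factors are unique up to order and isomorphism. In particular, unique factorization holds for all germs of complex analytic spaces.
\end{introthm}

Cancellation passes from formal to analytic germs because formally isomorphic germs are isomorphic, by Artin's approximation theorem~\cite{Artin}. This is not enough for unique factorization. An indecomposable germ might split after completion, into factors whose equations diverge in every coordinate system. To exclude this by approximation, one would have to approximate unknown series that are required to depend on \emph{disjoint} sets of variables. Approximation with constraints on the variables fails for convergent series, by examples of Gabrielov~\cite{Gab} and Becker~\cite{Becker}; see~\cite{Hauser} for a survey. Nevertheless, we prove that such a splitting never occurs. We write $\ftimes$ for the completed tensor product.

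\begin{introthm}
\label{thm:conv}
Let $R$ be an analytic algebra over a perfect complete valued field, and let $\widehat{R} \cong A \ftimes B$. Then $A$ and $B$ are the completions of analytic algebras $A_0$ and $B_0$, and $R \cong A_0 \atimes B_0$. This isomorphism can be chosen to agree with the formal one up to any given order.
\end{introthm}

The idea is to approximate a decomposition of \emph{modules} instead of a decomposition of rings. A formal product structure splits the module of differentials, and direct summands descend from the completion of a henselian ring. They descend only up to isomorphism, but this suffices to see that their Fitting ideals converge. Write $B=k[[z_1,\ldots,z_e]]/I$ with $e$ minimal, and let $J(B) \subseteq B$ be the ideal generated by the partial derivatives of the elements of $I$.

\begin{introlem}
\label{le:key}
Let $R$ be an analytic algebra with $\widehat{R} = A \ftimes B$. Then the ideal $J(B)\widehat{R}$ is generated by elements of $R$.
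\end{introlem}

So we may shrink the factor $B$ while $A$ stays fixed and the product stays convergent. In characteristic zero this process ends only when $B$ is smooth, and a smooth factor is removed by taking a transversal slice. In positive characteristic we apply Lemma~\ref{le:key} to all Frobenius images of $R$.

For $k=\CC$, Theorem~\ref{thm:UF} follows from Theorem~\ref{thm:conv} and the formal result of~\cite{HM}. We give a self-contained proof of the formal result that needs neither characteristic zero nor commutativity. By a \emph{complete local algebra} we mean the quotient of a ring $k\langle\!\langle x_1,\ldots,x_n\rangle\!\rangle$ of noncommutative power series by a proper closed ideal. This includes all finite-dimensional local algebras with residue field $k$.

\begin{introthm}
\label{thm:KS}
Let $k$ be any field. Every complete local $k$-algebra is a completed tensor product of indecomposable ones, and the factors are unique up to order and isomorphism. The same holds for finitely generated $\ZZ_{\geq 0}$-graded algebras with degree zero part $k$, with the ordinary tensor product and graded isomorphisms.
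\end{introthm}

In characteristic zero, the commutative case goes back to~\cite{Horst, HM}, and the finite-dimensional noncommutative case is part of a theorem of N\"usken~\cite{Nue}. As far as we know, Theorem~\ref{thm:KS} is new in positive characteristic even for finite-dimensional algebras. There the problem arises in the study of tensor factorizations of modular group algebras by Carlson and Kov\'acs~\cite{CK}; see also~\cite{GRS}. Our proof follows the pattern of Fitting's proof of the Krull--Schmidt theorem for groups: one composes projections of two decompositions and iterates the resulting endomorphism. This pattern also underlies~\cite{Horst, HM}.

We note two consequences. For a complex germ $X$, let $\overline{X}$ be the conjugate germ. Let $X_\RR$ be the real analytic germ whose ideal is generated by the real and imaginary parts of the equations of $X$. The following was proved by Ephraim~\cite{Eph} for reduced irreducible germs.

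\begin{introcor}
\label{cor:real}
Let $X$ and $Y$ be germs of complex analytic spaces. Then $X_\RR \cong Y_\RR$ if and only if there are germs $X'$ and $X''$ with $X \cong X' \times X''$ and $Y \cong X' \times \overline{X''}$.
\end{introcor}

The second consequence says that common direct factors can be discarded in the modular isomorphism problem. For abelian factors over the prime field this is due to Garc\'ia-Lucas~\cite{GL}.

\begin{introcor}
\label{cor:groups}
Let $k$ be a field of characteristic $p>0$ and let $G,H,K$ be finite $p$-groups. If $k[G \times K] \cong k[H \times K]$, or if $k[G^n] \cong k[H^n]$ for some $n \geq 1$, then $k[G] \cong k[H]$.
\end{introcor}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Preliminaries}
\label{sec:prelim}

In this section, we fix notation and state the results that we use. All algebras and homomorphisms are unital and over a field $k$.

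A complete local algebra $A$ has a maximal ideal $\mm_A$ with $A/\mm_A=k$, and it is the inverse limit of the finite-dimensional algebras $A/\mm_A^n$. Homomorphisms preserve the maximal ideals and hence are continuous. We set
$$
V_A:=\mm_A/\mm_A^2, \qquad
\gr\, A:=\bigoplus_{n \geq 0} \mm_A^n/\mm_A^{n+1}, \qquad
H_A(t):=\sum_{n \geq 0} \dim_k(\mm_A^n/\mm_A^{n+1})\, t^n .
$$
We have $V_A=0$ if and only if $A=k$. A homomorphism $A \to B$ induces a linear map $V_A \to V_B$, which we denote by the same letter.

The completed tensor product $A \ftimes B := \varprojlim\, (A/\mm_A^n \otimes_k B/\mm_B^n)$ is a complete local algebra. It contains $A$ and $B$ as subalgebras that commute with each other. The \emph{projection} $\pi_A \colon A \ftimes B \to A$ is the homomorphism that is the identity on $A$ and kills $\mm_B$. We have $\gr(A \ftimes B)=\gr\, A \otimes_k \gr\, B$, so
$$
V_{A \ftimes B}=V_A \oplus V_B, \qquad H_{A \ftimes B}=H_A H_B .
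$$
We call $A$ \emph{indecomposable} if $A \neq k$ and if $A \cong B \ftimes C$ implies $B=k$ or $C=k$. The same terminology is used for graded and for analytic algebras. The algebra $k$ counts as the empty product.

\begin{lemma}
\label{le:iso}
Let $f \colon A \to B$ be a homomorphism of complete local algebras such that $V_A \to V_B$ is surjective. Then $f$ is surjective. If moreover $H_A=H_B$, for instance if $A=B$, then $f$ is an isomorphism.
\end{lemma}

\begin{proof}
Since $\gr\, B$ is generated by $V_B$, the map $\gr\, f$ is surjective. It is bijective if $H_A=H_B$. Both properties pass to $f$, as the filtrations are complete and separated.
\end{proof}

Now let $k$ be a complete valued field. We refer to~\cite{GR} for the following standard facts. Analytic algebras are noetherian henselian local rings. A homomorphism of analytic algebras is surjective if it is surjective modulo the square of the maximal ideal. The analytic tensor product of $R=k\{x\}/(f)$ and $R'=k\{y\}/(g)$ is $R \atimes R'=k\{x,y\}/(f,g)$, and its completion is $\widehat{R} \ftimes \widehat{R'}$.

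We need the approximation theorem only in the form below. It is due to Artin~\cite{Artin} in characteristic zero and to Andr\'e~\cite{Andre} in positive characteristic.

\begin{theorem}
\label{thm:artin}
Let $R$ and $R'$ be analytic algebras, $f \colon \widehat{R} \to \widehat{R'}$ a homomorphism and $c \geq 1$. Then there is a homomorphism $R \to R'$ that agrees with $f$ modulo $\mm_{R'}^c$.
\end{theorem}

\begin{corollary}
\label{cor:artin}
If $f$ is an isomorphism, then the homomorphism in Theorem~\ref{thm:artin} can be chosen to be an isomorphism.
\end{corollary}

\begin{proof}
Approximate $f$ and $f^{-1}$ with $c \geq 2$. Both approximations are surjective. Their composition is a surjective endomorphism of the noetherian ring $R$, so it is injective.
\end{proof}

Finally, let $R$ be the quotient of $k\{x_1,\ldots,x_n\}$ or of $k[[x_1,\ldots,x_n]]$ by an ideal $(f_1,\ldots,f_m)$. We denote by $\Omega_R$ the quotient of $R^n$ by the gradients of the $f_i$. This module is universal for derivations of $R$ into finitely generated modules, so it does not depend on the presentation. For analytic $R$ we have $\Omega_{\widehat{R}}=\Omega_R \otimes_R \widehat{R}$.

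If a module $M$ is presented by $n$ generators and a matrix of relations, its Fitting ideal $\Fitt_j(M)$ is generated by the minors of size $n-j$ of this matrix. It depends only on the isomorphism class of $M$ and commutes with base change, see~\cite[Sec.~20.2]{Eis}.

\section{Splitting along an endomorphism}
\label{sec:split}

In this section and the next, $k$ is an arbitrary field and algebras need not be commutative.

Let $\varphi$ be an endomorphism of a complete local algebra $A$. It acts on each of the finite-dimensional algebras $A_n:=A/\mm_A^n$. By Fitting's lemma,
$$
A_n=S_n \oplus K_n, \qquad S_n:=\varphi^r(A_n), \quad K_n:=\ker(\varphi^r|_{A_n}) \quad \text{for } r \gg 0 .
$$
Here $S_n$ is a subalgebra and $K_n$ is a two-sided ideal. The maps $A_{n+1} \to A_n$ send $S_{n+1}$ onto $S_n$ and $K_{n+1}$ onto $K_n$. In the limit we get $A=S_\varphi \oplus K_\varphi$ with a closed subalgebra $S_\varphi$ and a closed ideal $K_\varphi$. In particular, $S_\varphi \cong A/K_\varphi$ is a complete local algebra.

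\begin{definition}
We call $S_\varphi$ the \emph{stable image} of $\varphi$. The \emph{stable fibre} $N_\varphi$ is the quotient of $A$ by the closed two-sided ideal generated by $\mm_{S_\varphi}$.
\end{definition}

Write $V_A=V_1 \oplus V_0$ with $\varphi$ bijective on $V_1$ and nilpotent on $V_0$. The images of $\mm_{S_\varphi}$ and $K_\varphi$ in $V_A$ are $V_1$ and $V_0$. Thus the quotient maps $\sigma \colon A \to S_\varphi$ and $\nu \colon A \to N_\varphi$ identify
$$
V_{S_\varphi}=V_A/V_0, \qquad V_{N_\varphi}=V_A/V_1 .
$$
For a general endomorphism, the stable image is only a retract of $A$. For the endomorphisms that come from two product decompositions, it is a direct factor.

\begin{proposition}
\label{prop:split}
Let $A \ftimes B=C \ftimes D$ be two decompositions of one complete local algebra, and let $\varphi:=\pi_A \pi_C|_A$. Then $A \cong S_\varphi \ftimes N_\varphi$.
\end{proposition}

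Before proving this, we derive the exchange property on which Theorem~\ref{thm:KS} rests.

\begin{corollary}
\label{cor:exchange}
Let $A \ftimes B \cong C \ftimes D$ with $A$ indecomposable. Then, after interchanging $C$ and $D$ if necessary, there is a complete local algebra $C'$ with
$$
C \cong A \ftimes C', \qquad B \cong C' \ftimes D .
$$
\end{corollary}

\begin{proof}
Identify both products with one algebra $E$. Set $\varphi:=\pi_A\pi_C|_A$ and $\psi:=\pi_A\pi_D|_A$. Since $\pi_C+\pi_D=\id$ on $V_E$, we have $\varphi+\psi=\id$ on $V_A$. By Proposition~\ref{prop:split}, either $N_\varphi=k$ or $S_\varphi=k$. In the first case $\varphi$ is bijective on $V_A$. In the second case $\varphi$ is nilpotent on $V_A$, so $\psi$ is bijective on $V_A$. By symmetry and Lemma~\ref{le:iso}, we may assume that $\varphi$ is an automorphism.

Let $\alpha:=\pi_C|_A$ and $\beta:=\pi_A|_C$, so that $\beta\alpha=\varphi$. Then $\alpha$ is injective, $\beta$ is surjective, and $\alpha(A)$ is a retract of $C$. Every positive power of the endomorphism $\alpha\beta=\pi_C\pi_A|_C$ has image $\alpha(A)$, so its stable image is $\alpha(A) \cong A$. We apply Proposition~\ref{prop:split} with the two decompositions interchanged. It gives $C \cong A \ftimes C'$, where $C'$ is the quotient of $C$ by the closed ideal generated by $\alpha(\mm_A)$.

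Now consider the homomorphism
$$
f \colon B \longrightarrow E=C \ftimes D \longrightarrow C' \ftimes D .
$$
It induces the natural map $V_B \to V_E/\alpha(V_A)$. The projection $\pi_A \colon V_E \to V_A$ has kernel $V_B$ and maps $\alpha(V_A)$ bijectively onto $V_A$. Hence $V_E=V_B \oplus \alpha(V_A)$, and the induced map is bijective. Moreover, $H_AH_B=H_CH_D=H_AH_{C'}H_D$ gives $H_B=H_{C' \ftimes D}$. By Lemma~\ref{le:iso}, $f$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:split}]
Write $S:=S_\varphi$, $N:=N_\varphi$ and $\psi:=\pi_A\pi_D|_A$. As above, $\varphi+\psi=\id$ on $V_A$. The subalgebras $\varphi(A) \subseteq \pi_A(C)$ and $\psi(A) \subseteq \pi_A(D)$ commute with each other, because $C$ and $D$ do.

Consider the homomorphism
$$
\theta \colon A \longrightarrow C \ftimes D
\xrightarrow{\ \pi_A|_C \,\ftimes\, \pi_A|_D\ } A \ftimes A
\xrightarrow{\ \sigma \,\ftimes\, \nu\ } S \ftimes N .
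$$
It sends $v \in V_A$ to $(\sigma\varphi v,\, \nu\psi v)$. In terms of $V_A=V_1 \oplus V_0$, this is the direct sum of $\varphi$ on $V_1$ and $\id-\varphi$ on $V_0$. Both are bijective, so $\theta$ is surjective by Lemma~\ref{le:iso}. To see that it is injective, it suffices to prove
\begin{equation}
\label{eq:dim}
\dim_k A/\mm_A^n \ \leq\ \dim_k\, (S \ftimes N)/\mm_{S \ftimes N}^n \qquad \text{for all } n \geq 2 .
\end{equation}

Fix $n$, and choose $r$ with $S_n=\varphi^r(A_n)$. We first show that the right ideal $\mm_S A_n$ is two-sided; in the commutative case this step is not needed. Since $\varphi+\psi=\id$ on $V_A$, the algebra $A_n$ is generated by the commuting subalgebras $\varphi(A_n)$ and $\psi(A_n)$. Applying $\varphi^j$, we see that $\varphi^j(A_n)$ is generated by the commuting subalgebras $\varphi^{j+1}(A_n)$ and $\varphi^j\psi(A_n)$. So $A_n$ is generated by $S_n$ and the subalgebras $\varphi^j\psi(A_n)$ with $0 \leq j<r$. The latter lie in the centralizer $Z$ of $S_n$, because $S_n \subseteq \varphi^{j+1}(A_n)$. Therefore $A_n=S_nZ$ and
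$$
\mm_S A_n=\mm_S Z=Z\mm_S=A_n\mm_S .
$$
It follows that $A_n/\mm_S A_n=N/\mm_N^n$.

Choose elements $s_\lambda \in \mm_S^{i(\lambda)}$ whose classes form a homogeneous basis of $\gr\, S$, with $s_\lambda$ in degree $i(\lambda)$. Likewise, choose elements $a_\mu \in \mm_A^{j(\mu)}$ whose images in $N$ give a homogeneous basis of $\gr\, N$. The $a_\mu$ span $A_n/\mm_S A_n$, and $\mm_S$ acts nilpotently on $A_n$. So the $a_\mu$ generate $A_n$ as a left $S$-module, and the products $s_\lambda a_\mu$ span $A_n$ over $k$. Those with $i(\lambda)+j(\mu) \geq n$ vanish in $A_n$. The number of the remaining pairs $(\lambda,\mu)$ is the right hand side of~\eqref{eq:dim}.
\end{proof}

\section{Local algebras factor uniquely}
\label{sec:KS}

The purpose of this section is to prove Theorem~\ref{thm:KS}. Factorizations exist by induction on $\dim V_A$, so only the following remains.

\begin{theorem}[Theorem~\ref{thm:KS}]
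\label{thm:KS2}
Let $A_1 \ftimes \cdots \ftimes A_r \cong C_1 \ftimes \cdots \ftimes C_s$ with indecomposable complete local algebras $A_i$ and $C_j$. Then $r=s$ and, after renumbering, $A_i \cong C_i$ for all $i$. The same holds in the graded case.
\end{theorem}

\begin{proof}
We claim that if $A \ftimes B \cong C_1 \ftimes \cdots \ftimes C_s$ with $A$ indecomposable, then there is an index $j$ such that $A \cong C_j$ and $B$ is isomorphic to the product of the $C_i$ with $i \neq j$. The theorem follows from this claim by induction on $r$.

We prove the claim by induction on $s$. The case $s=0$ cannot occur, since $A \neq k$. Let $s \geq 1$ and apply Corollary~\ref{cor:exchange} with $C:=C_1$ and $D:=C_2 \ftimes \cdots \ftimes C_s$. There are two possibilities. If $C_1 \cong A \ftimes C'$ and $B \cong C' \ftimes D$, then $C'=k$ as $C_1$ is indecomposable, and we take $j=1$. Otherwise $D \cong A \ftimes D'$ and $B \cong C_1 \ftimes D'$, and we apply the induction hypothesis to $D$.

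Now let the algebras be finitely generated and graded with degree zero part $k$, and let $\mm_A$ be the ideal of elements of positive degree. Lemma~\ref{le:iso} holds for graded homomorphisms, because the $\mm_A$-adic filtration is finite in each degree. For a graded endomorphism $\varphi$, we form $A=S_\varphi \oplus K_\varphi$ by applying Fitting's lemma in each degree. This induces the decomposition $A_n=S_n \oplus K_n$ for every $n$. All ideals and homomorphisms in Section~\ref{sec:split} are then graded, and the proofs apply without change, with $\otimes_k$ in place of $\ftimes$ and without taking closures.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:groups}]
The group algebra of a finite $p$-group in characteristic $p$ is finite-dimensional and local with residue field $k$, and $k[G \times K]=k[G] \otimes_k k[K]$. By Theorem~\ref{thm:KS}, either hypothesis implies that each indecomposable algebra occurs in $k[G]$ and in $k[H]$ with the same multiplicity.
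\end{proof}

\section{Formal factors converge}
\label{sec:conv}

From now on, $k$ is a perfect complete valued field and all algebras are commutative, apart from one endomorphism ring. We call a complete local algebra \emph{convergent} if it is isomorphic to the completion of an analytic algebra.

\begin{definition}
Let $B=k[[z_1,\ldots,z_e]]/I$ with $I \subseteq (z_1,\ldots,z_e)^2$. We denote by $J(B)$ the ideal of $B$ generated by the $\partial f/\partial z_j$ with $f \in I$ and $1 \leq j \leq e$.
\end{definition}

The ideal $J(B)$ is contained in $\mm_B$. It is zero if $e=0$ and equals $\Fitt_{e-1}(\Omega_B)$ if $e \geq 1$. As $e=\dim V_B$, it does not depend on the presentation.

To prove Lemma~\ref{le:key}, we use a well known consequence of the lifting of idempotents, compare~\cite[Ch.~1]{LW}. We include the argument.

\begin{lemma}
\label{le:summand}
Let $R$ be a noetherian henselian local ring and $M$ a finitely generated $R$-module. Every direct summand of $M \otimes_R \widehat{R}$ is isomorphic to $M_0 \otimes_R \widehat{R}$ for a direct summand $M_0$ of $M$.
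\end{lemma}

\begin{proof}
The algebra $\Lambda:=\End_R(M)$ is a finite $R$-module, and $\widehat{\Lambda}:=\Lambda \otimes_R \widehat{R}$ is the endomorphism ring of $M \otimes_R \widehat{R}$. Let $\varepsilon \in \widehat{\Lambda}$ be an idempotent whose image is the given summand. Choose $x \in \Lambda$ with the same class as $\varepsilon$ in $\Lambda/\mm_R\Lambda=\widehat{\Lambda}/\mm_R\widehat{\Lambda}$. The commutative finite $R$-algebra $R[x] \subseteq \Lambda$ is a product of local rings, since $R$ is henselian. So idempotents of its quotients lift, and there is an idempotent $\varepsilon_0 \in R[x]$ with the same class as $\varepsilon$.

The element $u:=\varepsilon_0\varepsilon+(1-\varepsilon_0)(1-\varepsilon)$ is congruent to $1$ modulo $\mm_R\widehat{\Lambda}$, so it is a unit. It satisfies $u\varepsilon=\varepsilon_0u$. Thus we can take $M_0:=\varepsilon_0M$.
\end{proof}

\begin{proposition}[Lemma~\ref{le:key}]
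\label{prop:key}
Let $R$ be an analytic algebra with $\widehat{R}=A \ftimes B$. Then there is an ideal $\mathfrak{a} \subseteq R$ with $J(B)\widehat{R}=\mathfrak{a}\widehat{R}$.
\end{proposition}

\begin{proof}
We may assume $e:=\dim V_B \geq 1$. Presentations of $A$ and $B$ combine to a presentation of $\widehat{R}$ with block diagonal Jacobian matrix. Hence
$$
\Omega_R \otimes_R \widehat{R} \ =\ \Omega_{\widehat{R}} \ \cong\ (\Omega_A \otimes_A \widehat{R}) \oplus (\Omega_B \otimes_B \widehat{R}) .
$$
By Lemma~\ref{le:summand}, there is a finitely generated $R$-module $M_0$ with $M_0 \otimes_R \widehat{R} \cong \Omega_B \otimes_B \widehat{R}$. So
$$
J(B)\widehat{R}=\Fitt_{e-1}(\Omega_B \otimes_B \widehat{R})=\Fitt_{e-1}(M_0 \otimes_R \widehat{R})=\Fitt_{e-1}(M_0)\widehat{R} ,
$$
and we take $\mathfrak{a}:=\Fitt_{e-1}(M_0)$.
\end{proof}

In characteristic $p>0$, the ideal $J(B)$ can vanish for singular $B$, so we need more convergent ideals. For a power $q$ of $p$, let $B^q \subseteq B$ be the ring of $q$-th powers. It is a $k$-subalgebra since $k$ is perfect, and it is a quotient of $k[[z_1^q,\ldots,z_e^q]]$. The reader interested only in characteristic zero can skip the next corollary and part (ii) of Lemma~\ref{le:terminal}.

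\begin{corollary}
\label{cor:frob}
In the situation of Proposition~\ref{prop:key}, let $k$ have characteristic $p>0$ and let $q$ be a power of $p$. Then $J(B^q)\widehat{R}$ is generated by elements of $R$.
\end{corollary}

\begin{proof}
Write $R$ as a quotient of $k\{x_1,\ldots,x_n\}$. Then $R^q$ is the image of $k\{x_1^q,\ldots,x_n^q\}$, so it is an analytic algebra over which $R$ is finite. By exactness of completion, the completion of $R^q$ embeds into $\widehat{R}$. Its image is that of $k[[x_1^q,\ldots,x_n^q]]$, which is $(\widehat{R})^q$.

The extensions $A^q \subseteq A$ and $B^q \subseteq B$ are finite as well, so the subrings carry the induced topologies by the Artin--Rees lemma. Hence $A^q \ftimes B^q \to A \ftimes B$ is an inverse limit of injective maps, and thus injective. Its image is again $(\widehat{R})^q$. So the completion of $R^q$ is $A^q \ftimes B^q$. Now apply Proposition~\ref{prop:key} to $R^q$ and extend the resulting ideal to $\widehat{R}$.
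\end{proof}

Next we determine the algebras for which all these ideals vanish. The argument for (ii) is modelled on the proof of the structure theorem for finite connected group schemes, see~\cite[Sec.~14.4]{Wat}.

\begin{lemma}
\label{le:terminal}
Let $B$ be a complete local algebra and $e:=\dim V_B$.
\begin{enumerate}
\item[(i)] If $k$ has characteristic zero and $J(B)=0$, then $B \cong k[[z_1,\ldots,z_e]]$.
\item[(ii)] If $k$ has characteristic $p>0$ and $J(B^{p^n})=0$ for all $n \geq 0$, then
$$
B \cong k[[z_1,\ldots,z_e]]/(z_1^{q_1},\ldots,z_r^{q_r})
$$
for some $0 \leq r \leq e$ and powers $q_1,\ldots,q_r$ of $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $B=P/I$ with $P:=k[[z_1,\ldots,z_e]]$ and $I \subseteq \mm_P^2$. The condition $J(B)=0$ says that $I$ is stable under all $\partial/\partial z_j$. In characteristic zero, a nonzero element of $I$ of minimal order would have a nonzero partial derivative of smaller order. So $I=0$, which proves (i).

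We prove (ii) by induction on $e$, and we may assume $I \neq 0$. First note that an ideal $L \subseteq P$ that is stable under all $\partial/\partial z_j$ is generated by $L \cap P^p$. Indeed, write $f \in L$ as $\sum_a z^af_a$ with $a \in \{0,\ldots,p-1\}^e$ and $f_a \in P^p$. Suppose that not all $f_a$ lie in $L$. Subtract the terms with $f_a \in L$, and among the remaining ones choose $a$ of maximal total degree. Applying $\partial^a$ gives $a!\,f_a \in L$ with $a! \neq 0$ in $k$, a contradiction.

Now let $I_n:=\{g \in P \mid g^{p^n} \in I\}$. The $p^n$-th power map is a ring isomorphism $P/I_n \to B^{p^n}$ that induces an automorphism of $k$. So $P/I_n$ satisfies the hypothesis of (ii) as well. If $I_n \subseteq \mm_P^2$, then $I_n$ is stable under the partial derivatives. By the previous paragraph, it is then generated by the $p$-th powers of the elements of $I_{n+1}$.

If this held for all $n$, then $I$ would lie in every power of $\mm_P$, contrary to $I \neq 0$. Let $n$ be minimal with $I_n \not\subseteq \mm_P^2$. Then $I$ is generated by the $p^n$-th powers of the elements of $I_n$. After a change of coordinates,
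$$
I_n=(z_1,\ldots,z_d)+I'P, \qquad I' \subseteq \mm_{P'}^2, \quad P':=k[[z_{d+1},\ldots,z_e]],
$$
with $d \geq 1$. The induction hypothesis applies to $P'/I'=P/I_n$. So after a change of coordinates in $P'$, the ideal $I'$ is generated by some of the variables raised to powers of $p$. Raising the generators of $I_n$ to the $p^n$-th power gives the assertion.
\end{proof}

\begin{theorem}[Theorem~\ref{thm:conv}]
\label{thm:conv2}
Let $R$ be an analytic algebra with $\widehat{R} \cong A \ftimes B$. Then $A=\widehat{A_0}$ and $B=\widehat{B_0}$ for analytic algebras $A_0$ and $B_0$. For every $c \geq 1$, there is an isomorphism $R \cong A_0 \atimes B_0$ that agrees with the given one modulo the $c$-th power of the maximal ideal.
\end{theorem}

\begin{proof}
We show that $A$ is convergent. Consider the proper ideals $\mathfrak{b} \subseteq B$ for which $A \ftimes (B/\mathfrak{b})$ is convergent. The zero ideal is one of them. As $B$ is noetherian, there is a maximal one. Since our present claim concerns only $A$, we may replace $B$ by its quotient by this ideal and $R$ by an analytic algebra with completion $A \ftimes B$. Then the following holds:
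\begin{itemize}
\item[$(*)$] If $\mathfrak{b} \subseteq B$ is a proper ideal and $\mathfrak{b}\widehat{R}=\mathfrak{a}\widehat{R}$ for an ideal $\mathfrak{a} \subseteq R$, then $\mathfrak{b}=0$.
\end{itemize}
Indeed, in this situation $A \ftimes (B/\mathfrak{b})=\widehat{R}/\mathfrak{b}\widehat{R}$ is the completion of $R/\mathfrak{a}$.

By Proposition~\ref{prop:key} and $(*)$, we have $J(B)=0$. In characteristic $p>0$, Corollary~\ref{cor:frob} and $(*)$ give $J(B^q)B=0$, and hence $J(B^q)=0$, for every power $q$ of $p$. So by Lemma~\ref{le:terminal},
$$
B=k[[z_1,\ldots,z_e]]/(z_1^{q_1},\ldots,z_r^{q_r}),
$$
where $r=0$ in characteristic zero. In particular, $B$ is convergent. By Theorem~\ref{thm:artin}, applied to the inclusion $B \to \widehat{R}$, there are $w_1,\ldots,w_e \in R$ with
$$
w_j \equiv z_j \bmod \mm_{\widehat{R}}^2 \quad \text{for all } j, \qquad w_j^{q_j}=0 \quad \text{for } j \leq r .
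$$
So there is an endomorphism of $\widehat{R}=A \ftimes B$ that is the identity on $A$ and sends each $z_j$ to $w_j$. It induces the identity on $V_{\widehat{R}}$, so it is an automorphism by Lemma~\ref{le:iso}. Therefore
$$
A=\widehat{R}/(z_1,\ldots,z_e) \cong \widehat{R}/(w_1,\ldots,w_e)
$$
is the completion of the analytic algebra $R/(w_1,\ldots,w_e)$.

We return to the original $R$ and $B$. By symmetry, $B$ is convergent as well. Write $A=\widehat{A_0}$ and $B=\widehat{B_0}$. The given isomorphism identifies the completions of the analytic algebras $R$ and $A_0 \atimes B_0$, and Corollary~\ref{cor:artin} finishes the proof.
\end{proof}

\section{Analytic germs factor uniquely}
\label{sec:germs}

We can now combine Sections~\ref{sec:KS} and~\ref{sec:conv}.

\begin{theorem}[Theorem~\ref{thm:UF}]
Every analytic algebra is an analytic tensor product of indecomposable ones. If $R_1 \atimes \cdots \atimes R_r \cong R'_1 \atimes \cdots \atimes R'_s$ with all factors indecomposable, then $r=s$ and, after renumbering, $R_i \cong R'_i$ for all $i$.
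\end{theorem}

\begin{proof}
Existence follows by induction on the embedding dimension. By Theorem~\ref{thm:conv2}, the completion of an indecomposable analytic algebra is indecomposable; note that tensor factors of a commutative algebra are commutative. So Theorem~\ref{thm:KS2} applies to the completions. It gives $r=s$ and, after renumbering, $\widehat{R_i} \cong \widehat{R'_i}$. By Corollary~\ref{cor:artin}, we get $R_i \cong R'_i$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:real}]
Forming $X_\RR$ commutes with products, and complex conjugation gives $X_\RR \cong (\overline{X})_\RR$. So the condition is sufficient.

Conversely, let $X_\RR \cong Y_\RR$. If $X$ has local ring $\CC\{z\}/(f_1,\ldots,f_m)$, then the complexification of $X_\RR$ has local ring $\CC\{z,w\}/(f_i(z),\overline{f_i}(w))$, where $\overline{f_i}$ is obtained by conjugating the coefficients. So the complexification is $X \times \overline{X}$, and we get $X \times \overline{X} \cong Y \times \overline{Y}$. For an indecomposable germ $Z$, let $m_X(Z)$ be its multiplicity in $X$, which is well defined by Theorem~\ref{thm:UF}. Then
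$$
m_X(Z)+m_X(\overline{Z})=m_Y(Z)+m_Y(\overline{Z})
$$
for all $Z$. So $Y$ arises from $X$ by conjugating some of the indecomposable factors. Let $X''$ be the product of these and $X'$ the product of the others.
\end{proof}

\section*{Questions}

We end with three questions that our arguments leave open. Perfectness of the field enters only through Corollary~\ref{cor:frob} and Lemma~\ref{le:terminal}, while Theorem~\ref{thm:KS} holds without it.

\begin{question}
Does Theorem~\ref{thm:conv} hold over imperfect complete valued fields?
\end{question}

In Proposition~\ref{prop:key}, it is essential that $\Omega_B \otimes_B \widehat{R}$ is a direct summand of $\Omega_{\widehat{R}}$. If $B$ is only a retract of $\widehat{R}$, our argument does not provide such a splitting.

\begin{question}
Is every retract of a convergent algebra convergent?
\end{question}

Finally, N\"usken's theorem~\cite{Nue} covers finite-dimensional complex algebras that need not be local, as long as they have no nontrivial central idempotents. Theorem~\ref{thm:KS} removes the assumption on the characteristic in the local case.

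\begin{question}
Does unique tensor factorization hold for finite-dimensional algebras without nontrivial central idempotents over an algebraically closed field of positive characteristic?
\end{question}

\end{document}
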